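\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\def\sO{\mathscr O}\def\sF{\mathscr F}\def\sG{\mathscr G}\def\sK{\mathscr K}
\def\sV{\mathscr V}\def\sI{\mathscr I}\def\sM{\mathscr M}\def\sH{\mathscr H}
\def\cX{\mathcal X}\def\fC{\mathfrak C}\def\fQ{\mathfrak Q}
\def\bP{\mathbb P}\def\bA{\mathbb A}\def\Gm{\mathbb G_m}\def\kk{\mathbf k}
\def\Din{D^{\mathrm{in}}}\def\Dout{D^{\mathrm{out}}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\lcm}{lcm}

\title{Optimal bounds for good degenerations of Quot-schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

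\begin{document}

\begin{abstract}
We prove an optimal quantitative form of the theorem of Li and Wu on good degenerations of Quot-schemes, over a base of any characteristic, including mixed characteristic. The length of an expansion carrying a stable quotient, and the automorphism group of the quotient, are bounded by the Gotzmann coefficients of its Hilbert polynomial. The bound on the length is attained for every Hilbert polynomial, both for degenerations and for relative pairs.
\end{abstract}

\maketitle

\section{Introduction}

To study a moduli space of sheaves by degeneration, one needs limits that stay transverse to the singularities of the special fiber. Li and Wu obtained such limits for Hilbert schemes and Quot-schemes by letting the special fiber expand. Over an algebraically closed field of characteristic zero, they proved that the resulting \emph{good degeneration} is a Deligne--Mumford stack, proper and of finite type \cite[Theorems 1.2, 4.14, 4.15]{LW}.

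Behind each of these three assertions there is a number: the size of the automorphism groups, the degree of the base change needed to take a limit, and the length of the expansions that occur. In this paper we bound all three by one invariant of the Hilbert polynomial, and show that the bounds are optimal. We also remove the restriction on the characteristic.

Let $C$ be an affine Dedekind scheme, and let $0\in C$ be a closed point whose ideal is generated by $t$.

\begin{defi}\label{simple}
A flat projective morphism $X\to C$, with a closed subscheme $D$ of the fiber $X_0$, is a \emph{simple degeneration} if
\begin{enumerate}
\item $X-D$ is smooth over $C$, and \'etale locally along $D$ the scheme $X$ is smooth over $\Spec\sO_C[x,y]/(xy-t)$, with $D=(x=y=0)$;
\item the preimage of $D$ in the normalization $Y$ of $X_0$ is a disjoint union $D_-\sqcup D_+$ of two copies of $D$.
\end{enumerate}
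A relatively ample line bundle $H$ on $X$ is \emph{sufficiently ample} if $H|_D$ is very ample and $H|_Y(-D_--D_+)$ is very ample.
\end{defi}

Let $p:X[n]_0\to X_0$ be the expansion of length $n$, in which a chain of $n$ ruled varieties is inserted at $D$. Fix a locally free sheaf $\sV$ on $X$ and a polynomial $P$. The good degeneration $\fQ^P$ is Grothendieck's Quot-scheme over $C-0$. Over $0$ it parameterizes the \emph{stable} quotients $p^*\sV\to\sF$ on all $X[n]_0$ with $\chi(\sF\otimes p^*H^v)=P(v)$. Stable means that $\sF$ is normal to the singular locus, and that the stabilizer of the quotient in $\Gm^n$, which is its automorphism group, is finite.

The Hilbert polynomials of subschemes of projective spaces form a set $\sH$. By the theorems of Macaulay and Gotzmann \cite{Mac,Got}, it consists of the polynomials with an expression
\begin{equation}\label{gotz}
P(v)=\sum_{i=1}^r\binom{v+b_i-i+1}{b_i},\qquad b_1\ge\cdots\ge b_r\ge0,\quad r\ge0,
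\end{equation}
and this expression is unique. The integer $r(P)=r$ is the \emph{Gotzmann number}. We let $c(P)$ be the number of $b_i$ equal to $0$, and put
$$N(P)=\begin{cases}c(P)+1&\text{if }\deg P>0,\\ c(P)=P&\text{if $P$ is constant.}\end{cases}$$
For curves, where $P(v)=dv+\chi$, one has $N(P)=\chi+\binom{d-1}2$ and $r(P)=\chi+\binom d2$.

\begin{theo}\label{thmA}
Let $X\to C$ be a simple degeneration and $H$ be relatively ample.
\begin{enumerate}
\item $\fQ^P$ is a tame Artin stack, proper and of finite type over $C$.
\item Suppose that $H$ is sufficiently ample and $\sV|_{X_0}$ is globally generated. Then the fiber of $\fQ^P$ over $0$ is empty unless $P\in\sH$. A stable quotient on $X[n]_0$ has automorphism group $\mu_{a_1}\times\cdots\times\mu_{a_n}$, with
$$n\le a_1+\cdots+a_n\le N(P).$$
\item For every $P\in\sH$ there is a degeneration as in (2), with $\sV=\sO_X$, on which $n=N(P)$ occurs.
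\end{enumerate}
\end{theo}

The hypotheses of (2) are only a normalization. Replacing $H$, $\sV$, $P(v)$ by $H^e$, $\sV\otimes H^s$, $P(ev+s)$ does not change $\fQ^P$, and achieves them for large $e$ and $s$. Some normalization is needed, and the obvious one is not enough: if $H$ is only assumed very ample, there is no bound in terms of $P$, even for conics (Proposition \ref{counter}).

For relative pairs we allow a weaker polarization, so as to include projective space with a hyperplane. The optimal bound is then the Gotzmann number.

\begin{theo}\label{thmB}
Let $Y$ be smooth and projective over a noetherian scheme, $D\subset Y$ a relative smooth divisor, $H$ a relatively ample line bundle and $\sV$ a locally free sheaf on $Y$.
\begin{enumerate}
\item The stack of stable relative quotients of $\sV$ with Hilbert polynomial $P$ is tame, proper and of finite type.
\item Suppose that on the fibers $H$ is very ample, and $H(-D)$ and $\sV$ are globally generated. Then the stack is empty unless $P\in\sH$. A stable quotient on the expansion $Y[n]_0$ has automorphism group $\prod_{i=1}^n\mu_{a_i}$, with $n\le\sum a_i\le r(P)$.
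\item For every $P\in\sH$ and $M>\deg P$, the value $n=r(P)$ occurs for subschemes of $\bP^M$ relative to a hyperplane.
\end{enumerate}
\end{theo}

Let $g(N)$ be Landau's function, the largest order of a permutation of $N$ letters.

\begin{coro}\label{corC}
In the situation of Theorem \ref{thmA}(2), let $P\in\sH$ and $N=N(P)$.
\begin{enumerate}
\item $\fQ^P$ is Deligne--Mumford if the residue characteristic at $0$ is zero or larger than $N$.
\item Let $A$ be a discrete valuation ring over $C$, with uniformizer $u$ and fraction field $K$. Every $K$-point of $\fQ^P$ extends over $A[u^{1/e}]$ for some $e\le g(N)$.
\end{enumerate}
Both bounds are sharp for constant $P$. The same statements hold in the situation of Theorem \ref{thmB}(2), with $N=r(P)$.
\end{coro}

The bounds come from a monotonicity property. We add the ruled components one at a time, and divide each addition into elementary steps. A step changes the Hilbert polynomial in the way that a residual exact sequence does, and we show that no Gotzmann coefficient can then decrease. The direct image of $\sF$ on $X_0$ need not be a quotient of $\sV$, so the argument is carried out in the Grothendieck group.

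\medskip\noindent{\bf Comments}.
Expanded degenerations are due to Li \cite{Li}, and stable ideal sheaves on them were studied by Wu \cite{Wu}. For constant $P$ the inequality $n\le P$ is elementary and appears in \cite[\S5.5]{LW}. For other $P$, the boundedness proof there proceeds by hyperplane sections and Grothendieck's lemma, and its constants are not explicit. The class $E$ of our Lemma \ref{ruled} refines the positive quantities of \cite[\S3.3]{LW}. For Hilbert schemes of points, Gulbrandsen, Halle and Hulek \cite{GHH} gave a GIT construction, which Hu \cite{Hu} notes is valid in positive characteristic.

Maulik and Ranganathan \cite{MR}, Kennedy-Hunt \cite{KH}, and Kennedy-Hunt and Ranganathan \cite{KR} extended the theory to simple normal crossings divisors over a field. The last paper proves boundedness and properness for all Hilbert polynomials, as finiteness statements without a numerical bound. Our proof of completeness uses Tevelev's method of flattening by an orbit closure \cite{Tev}, which is also used in this literature.

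We do not treat divisors with crossings, or degenerations with triple points. Theorem \ref{thmB}(2) does not extend to them as it stands: a tropical plane curve of degree $d$ can have $d^2$ vertices, while the Gotzmann number is $d$.

\section{The stack of expanded degenerations}

\subsection{Expansions}
Let $L$ be the conormal bundle of $D_-$ in $Y$; that of $D_+$ is then $L^{-1}$. Let $p:\Delta\to D$ be the $\bP^1$-bundle with disjoint sections $\Din$ and $\Dout$ such that
$$\Delta-\Din=\Spec\textstyle\bigoplus_{j\ge0}L^j,$$
with $\Dout$ the zero section. The normal bundle of $\Din$ is $L$, and $\sO(\Dout)=\sO(\Din)\otimes p^*L^{-1}$. The grading defines an action of $\Gm$ on $\Delta$.

The expansion $X[n]_0$ is the union of $Y$ and copies $\Delta_1,\ldots,\Delta_n$ of $\Delta$. We glue $D_-$ to $\Din\subset\Delta_1$, then $\Dout\subset\Delta_i$ to $\Din\subset\Delta_{i+1}$, and finally $\Dout\subset\Delta_n$ to $D_+$. These divisors are called $D_1,\ldots,D_{n+1}$.

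It is a fiber of a $\Gm^n$-equivariant family of proper algebraic spaces
$$X[n]\longrightarrow C[n]=\Spec\sO_C[t_1,\ldots,t_{n+1}]/(t_1\cdots t_{n+1}-t).$$
Along $D$, this family is pulled back from the toric modification of $xy=t_1\cdots t_{n+1}$ whose $k$-th chart is
\begin{equation}\label{chart}
x_ky_k=t_k,\qquad x=t_1\cdots t_{k-1}x_k,\qquad y=t_{k+1}\cdots t_{n+1}y_k.
\end{equation}
The $C[n]$ form a smooth atlas of the stack $\fC$ of expanded degenerations. This stack is the base change to $C$ of an algebraic stack locally of finite type over $\mathbb Z$, which is isomorphic to a stack of semistable curves \cite[\S1.3]{ACFW}. In particular its diagonal is separated and of finite type.

For a pair $(Y,D)$ we take $L=\sO_Y(-D)|_D$ and omit the last gluing, so that $D_{n+1}$ is the relative divisor of $Y[n]_0$. In the family, the last chart has the single coordinate $x_{n+1}$. We use $p$ for all the projections.

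\subsection{Stable quotients}\label{stable}
A sheaf $\sF$ is \emph{normal} to a closed subscheme $Z$ if $\Tor_1(\sF,\sO_Z)=0$. It is \emph{admissible} if it is normal to every $D_k$. We use the following facts from \cite[\S3.1]{LW}, which rest on the local criterion of flatness and hold over any noetherian base.

A sheaf is admissible if and only if its restriction to each of $Y,\Delta_1,\ldots,\Delta_n$ is normal to the divisors $D_k$ there. A flat family has admissible fibers if and only if it is flat over the chart \eqref{chart} along each $D_k$, and this is an open condition. Its restrictions to the components and to the $D_k$ are then flat.

Write $\sF_Y$, $\sF_i$ and $W_k$ for the restrictions of an admissible $\sF$ to $Y$, $\Delta_i$ and $D_k$. There is an exact sequence
\begin{equation}\label{MV}
0\longrightarrow\sF\longrightarrow\sF_Y\oplus\bigoplus_i\sF_i\longrightarrow\bigoplus_kW_k\longrightarrow0,
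\end{equation}
where $W_{n+1}$ is omitted for a pair. Conversely, quotients on the components that are normal to the $D_k$ and agree there glue by \eqref{MV} to an admissible quotient, also in families. Hence the automorphism group of an admissible quotient is the product of the stabilizers of the $\sF_i$ in $\Gm$.

The Quot functor of $X[n]/C[n]$ is a separated algebraic space, locally of finite type \cite{OS}. Admissibility and finiteness of the stabilizer are open conditions on it. So $\fQ^P\to\fC$ is representable, separated and locally of finite type. Thus $\fQ^P$ is an algebraic stack, locally of finite type, with separated diagonal of finite type. The same holds for pairs.

\section{Admissible quotients and their Hilbert polynomials}

In this section and the next we work over an algebraically closed field $\kk$ of any characteristic.

\subsection{Gotzmann coefficients}
We write $P\ge Q$ if $P(v)\ge Q(v)$ for $v\gg0$, and $\partial P(v)=P(v)-P(v-1)$. For $P\in\sH$, let $m_j(P)$ be the number of $b_i$ in \eqref{gotz} that equal $j$. Thus $c(P)=m_0(P)$ and $r(P)=\sum m_j(P)$. The uniqueness of \eqref{gotz} gives:
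\begin{enumerate}
\item[(a)] $\partial P\in\sH$, and $m_j(\partial P)=m_{j+1}(P)$;
\item[(b)] for an integer $k$, we have $P-k\in\sH$ if and only if $k\le c(P)$, and then $c(P-k)=c(P)-k$.
\end{enumerate}
Taking disjoint unions shows that $\sH$ is closed under addition. Applying this to $P-c(P)$ and $Q-c(Q)$, and then using (a), we get
\begin{enumerate}
\item[(c)] $m_j(P+Q)\ge m_j(P)+m_j(Q)$ for $P,Q\in\sH$.
\end{enumerate}
A globally generated sheaf on a projective space is filtered by structure sheaves of subschemes. So its Hilbert polynomial lies in $\sH$, as observed by Dellaca \cite{Del}.

\begin{lemm}\label{residual}
Let $P,Q\in\sH$ with $Q\ge\partial P$, and put $R(v)=Q(v)+P(v-1)$. Then $R\in\sH$, $r(R)\ge r(Q)$, and $m_j(R)\ge m_j(P)$ for all $j$. If $Q-\partial P$ has positive degree, then $c(R)\ge c(P)+c(Q)$.
\end{lemm}

\begin{proof}
By \eqref{gotz}, the nonzero elements of $\sH$ of degree $b$ are the polynomials $\binom{v+b}b+S(v-1)$ with $S\in\sH$ and $\deg S\le b$. Such a polynomial has Gotzmann number $r(S)+1$.

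We prove the first two assertions by induction on $r(P)$. If $P=0$ then $R=Q$. If $Q=0$ then $P$ is constant and $R=P$. Otherwise write
$$P=\binom{v+a}a+P_1(v-1),\qquad Q=\binom{v+b}b+Q_1(v-1)$$
as above. Since $Q\ge\partial P$, we have $b\ge a-1$. If $b\ge a$, then $R=\binom{v+b}b+(Q_1+P)(v-1)$, and we conclude by (c). If $b=a-1$, then $Q_1\ge\partial P_1$. By induction $R_1=Q_1+P_1(v-1)$ lies in $\sH$ and $r(R_1)\ge r(Q_1)$. Since $R=\binom{v+a}a+R_1(v-1)$ and $\deg R_1\le a$, we conclude again.

Now apply the first assertion to $P-c(P)$ and $Q$. By (b), it gives $c(R)\ge c(P)$. The same argument for $\partial^jP$ and $\partial^jQ$ gives $m_j(R)\ge m_j(P)$. If $Q-\partial P$ has positive degree, we may also replace $Q$ by $Q-c(Q)$, which gives the last assertion.
\end{proof}

\subsection{A numerical criterion}
Let $Z$ be a projective scheme with an ample line bundle $H$, and let $G(Z)$ be the Grothendieck group of coherent sheaves. For $\alpha\in G(Z)$ put $h(\alpha)(v)=\chi(\alpha\otimes H^v)$. For any line bundle $\sM$, multiplication by $1-\sM$ lowers the dimension of the support of a class; in particular it is nilpotent.

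\begin{lemm}\label{criterion}
Let $B$ be a line bundle on $Z$. Put $L=B\otimes H^{-1}$ and $\beta=1-B^{-1}$. Let $\alpha\in G(Z)$ and $Q\in\sH$. Suppose that for all $l\ge0$,
$$P_l:=h(\beta^l\alpha)\in\sH\qquad\text{and}\qquad\delta_l:=Q-h\bigl((1-L)\beta^l\alpha\bigr)\ge0.$$
Then $R=Q+h(L\alpha)$ lies in $\sH$, $r(R)\ge r(Q)$, and $m_j(R)\ge m_j(P_0)$ for all $j$. If every $\delta_l$ has positive degree, then $c(R)\ge\sum_lc(P_l)$.
\end{lemm}

\begin{proof}
Put $R_l=Q+h(L\beta^l\alpha)$, so that $R_0=R$ and $R_l=Q$ for $l\gg0$. Since $L-L\beta=H^{-1}$, we have
$$R_l(v)=R_{l+1}(v)+P_l(v-1),\qquad R_{l+1}-\partial P_l=R_l-P_l=\delta_l.$$
Apply Lemma \ref{residual} by descending induction on $l$.
\end{proof}

A \emph{section operator} is a finite product $\sigma=\prod(1-\sM_i^{-1})$ with the $\sM_i$ globally generated line bundles; the empty product is allowed. Given finitely many coherent sheaves, choose successively sections of the $\sM_i$ that avoid all associated points. Write $\sG^\sigma$ for the restriction of one of the sheaves $\sG$ to their common zero locus. Then $\sigma[\sG]=[\sG^\sigma]$.

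\begin{defi}
A class $\alpha\in G(Z)$ is \emph{good} if $h(\sigma\alpha)\in\sH$ for every section operator $\sigma$.
\end{defi}

If $H$ is very ample, the class of a globally generated sheaf is good.

\subsection{Quotients on the ruled variety}
Here $D$ is any projective scheme, $L$ is a line bundle on it, and $\sV$ is locally free on $D$.

\begin{lemm}\label{ruled}
Let $p^*\sV\to\sF$ be a quotient on $\Delta$ that is normal to both sections. Let $W$ and $W'$ be its restrictions to $\Din$ and $\Dout$. There are an integer $J\ge0$ and surjections
$$\sV\to U_0\to U_1\to\cdots\to U_J=W,$$
with $K_j=\ker(U_j\to W)\ne0$ for $j<J$, that have the following properties.
\begin{enumerate}
\item With $E=\sum_{j<J}[K_j\otimes L^j]$, we have in $G(D)$
$$[Rp_*\sF]=[W]+E,\qquad[W']=[W]+(1-L)E.$$
\item If $J=0$, then $\sF=p^*W$. If $J>0$, the stabilizer of the quotient in $\Gm$ is $\mu_a$ with $1\le a\le J$.
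\end{enumerate}
\end{lemm}

\begin{proof}
Let $\sK\subset\bigoplus_{j\ge0}\sV\otimes L^j$ be the kernel of the quotient on $\Delta-\Din$. It determines $\sF$, because $\sF$ has no sections supported on $\Din$. Let $\sK_{\le j}$ consist of its elements of degree at most $j$, and let $I_j\otimes L^j\subset\sV\otimes L^j$ be the sheaf of their coefficients in degree $j$. Then $I_0\subset I_1\subset\cdots$. Let $J$ be the least index from which this chain is constant, and put $U_j=\sV/I_j$.

For $s\gg0$, Serre vanishing gives
$$Rp_*\sF(s\Din)=\Bigl(\bigoplus_{j\le s}\sV\otimes L^j\Bigr)\Big/\sK_{\le s}.$$
This sheaf is filtered by the $U_j\otimes L^j$ with $j\le s$. On the other hand,
$$\sF(j\Din)/\sF((j-1)\Din)=W\otimes L^j$$
for every $j$. Taking $j=s$ shows that $U_J=W$. Summing over $1\le j\le s$ gives $[Rp_*\sF]=[W]+E$. Hence $[Rp_*\sF(-\Din)]=E$ and $[Rp_*\sF(-\Dout)]=LE$, which gives the formula for $[W']$.

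By division with remainder, $\sK_{\le J}$ generates $\sK$. If $J=0$, it follows that $\sF=p^*W$. Now suppose that the quotient is fixed by the group scheme $\mu_a$ for some $a>J$. Then $\sK$ is $\mathbb Z/a$-graded and generated in degrees less than $a$. So it is $\mathbb Z$-graded, and $\sK=\bigoplus I_j\otimes L^j$. Normality to $\Dout$ then forces $I_{j+1}=I_j$ for all $j$, that is, $J=0$. The closed subgroups of $\Gm$ are the $\mu_a$ and $\Gm$ itself, so (2) follows.
\end{proof}

For an admissible quotient on an expansion, we write $J_i$, $U_{ij}$ and $E_i$ for these data on $\Delta_i$. The quotient is stable if and only if all $J_i>0$. Its automorphism group is then $\prod\mu_{a_i}$ with $1\le a_i\le J_i$. So it is enough to bound $\sum J_i$.

\subsection{Adding a ruled component}
Let $Y$ be a projective scheme and $D\subset Y$ an effective Cartier divisor. Suppose that $H$ is very ample and that $B=H(-D)$ is globally generated. We put $\beta=1-B^{-1}$, and write $L$ both for $\sO_Y(-D)$ and for its restriction to $D$. For a good class $\alpha\in G(Y)$, set
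$$\epsilon(\alpha)=\begin{cases}1&\text{if }c(h(\beta^l\alpha))>0\text{ for some }l\ge1,\\0&\text{otherwise.}\end{cases}$$

\begin{prop}\label{add}
Let $\sF$ be as in Lemma \ref{ruled}, with $\sV$ globally generated. Let $\alpha\in G(Y)$ be good, with $(1-L)\alpha=[W]$. Then $\alpha'=\alpha+E$ is good, and $(1-L)\alpha'=[W']$. Moreover, with $P=h(\alpha)$ and $P'=h(\alpha')$:
\begin{enumerate}
\item $m_k(P')\ge m_k(P)$ for all $k$, and $r(P')\ge r(P)+J$;
\item $r(h(U_j))\le r(P')$ for $0\le j\le J$;
\item if $B|_D$ is ample, then $c(P')+\epsilon(\alpha')\ge c(P)+\epsilon(\alpha)+J$.
\end{enumerate}
\end{prop}

\begin{proof}
The identity $(1-L)\alpha'=[W']$ is Lemma \ref{ruled}(1). For $0\le j\le J$ put
$$\gamma_j=\sum_{j\le s<J}[K_s\otimes L^{s-j}],\qquad\alpha_j=\alpha+\gamma_j.$$
Then $\alpha_J=\alpha$ and $\alpha_0=\alpha'$. Since $L\alpha=\alpha-[W]$, for $j<J$ we have
\begin{equation}\label{step}
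\alpha_j=[U_j]+L\alpha_{j+1},\qquad(1-L)\alpha_{j+1}=[W]+(1-L)\gamma_{j+1}.
\end{equation}

We show by descending induction that $\alpha_j$ is good. Fix a section operator $\sigma$. We apply Lemma \ref{criterion} to the class $\sigma\alpha_{j+1}$ and to $Q=h(U_j^\sigma)\in\sH$. By \eqref{step}, $R=h(\sigma\alpha_j)$ and
$$\delta_l=h(K_j^\sigma)+\bigl(h(W^\sigma)-h(\beta^l[W^\sigma])\bigr)-h\bigl((1-L)\beta^l\sigma\gamma_{j+1}\bigr).$$
The middle term is $\ge0$, because $\beta^l[W^\sigma]$ is the class of a quotient of $W^\sigma$. For $s>j$, the sheaf $K_s^\sigma$ is a quotient of $K_j^\sigma$. So the last term has degree less than $\dim K_j^\sigma$, and vanishes if $K_j^\sigma$ has finite length. Therefore $\delta_l\ge0$. If $K_j^\sigma\ne0$, then $\delta_l$ is nonzero of degree at least $\dim K_j^\sigma$.

Lemma \ref{criterion} now shows that $\alpha_j$ is good and that
\begin{equation}\label{mono}
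m_k(h(\sigma\alpha_j))\ge m_k(h(\sigma\alpha_{j+1}))\quad\text{for all $k$ and $\sigma$.}
\end{equation}
Note also that
\begin{equation}\label{jump}
h(\sigma\alpha_j)-h(\sigma\alpha_{j+1})=\delta_0,
\end{equation}
and that $\delta_0$ is the length of $K_j^\sigma$ when this length is finite.

Take $\sigma=1$. Since $K_j\ne0$, the polynomial changes at each step. By \eqref{mono}, its Gotzmann number then increases strictly, which proves (1). Lemma \ref{criterion} also gives $r(h(U_j))\le r(h(\alpha_j))\le r(P')$ for $j<J$. For $j=J$, apply it to $\alpha$ and $Q=h(W)$, in which case $R=P$. This proves (2).

For (3), neither $c$ nor $\epsilon$ decreases from $\alpha_{j+1}$ to $\alpha_j$, by \eqref{mono}. We check that one of them increases. Let $b=\dim K_j$.

If $b=0$, then $c$ increases by the length of $K_j$, by \eqref{jump}.

If $b>0$ and $\epsilon(\alpha_{j+1})=1$, take $\sigma=1$. All the $\delta_l$ have positive degree, so $c$ increases by the last assertion of Lemma \ref{criterion}.

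If $b>0$ and $\epsilon(\alpha_{j+1})=0$, take $\sigma=\beta^b$. Since $B|_D$ is ample, $K_j^\sigma$ is nonzero and has finite length. By \eqref{jump}, $c(h(\beta^b\alpha_j))>0$, so $\epsilon(\alpha_j)=1$.
\end{proof}

\section{The length of expansions}

Throughout this section $\sV$ is globally generated, $p^*\sV\to\sF$ is an admissible quotient on an expansion of length $n$, and $P$ is its Hilbert polynomial.

\subsection{Relative pairs}\label{pairs}
Let $(Y,D,H)$ be as in Proposition \ref{add}. The class $[\sF_Y]$ is good, and $(1-L)[\sF_Y]=[W_1]$. By \eqref{MV} and Lemma \ref{ruled},
$$[Rp_*\sF]=[\sF_Y]+E_1+\cdots+E_n.$$
We apply Proposition \ref{add} $n$ times. It shows that this class is good, so that $P\in\sH$, and that
\begin{equation}\label{rbound}
r(h(\sF_Y))+\sum J_i\le r(P),\qquad r(h(U_{ij}))\le r(P).
\end{equation}
If moreover $B|_D$ is ample, then
\begin{equation}\label{cbound}
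\sum J_i\le c(P)+1.
\end{equation}
The first inequality of \eqref{rbound} proves Theorem \ref{thmB}(2). Smoothness of $Y$ and $D$ was not used.

\subsection{Degenerations with two sides}

\begin{prop}\label{twosides}
Let $X_0=Y_-\cup Y_+$ be glued along a common Cartier divisor $D$, whose two normal bundles are dual. Suppose that $H$ is very ample on $Y_-$ and on $Y_+$, and that $B=H|_{Y_-}(-D)$ is globally generated. Then $[Rp_*\sF]\in G(X_0)$ is good, and
$$\sum J_i\le r(P),\qquad r(h(U_{ij}))\le r(P).$$
If $B|_D$ is ample, then also $\sum J_i\le c(P)+1$.
\end{prop}

\begin{proof}
Let $\sF_\pm$ be the restriction of $\sF$ to $Y_\pm$, and put $\alpha=[\sF_-]+\sum E_i\in G(Y_-)$. By \S\ref{pairs}, $\alpha$ is good, $(1-L)\alpha=[W_{n+1}]$, and \eqref{rbound} and \eqref{cbound} hold with $h(\alpha)$ in place of $P$. By \eqref{MV},
$$[Rp_*\sF]=[\sF_+]+\alpha-[W_{n+1}]=[\sF_+]+L\alpha.$$
For a section operator $\sigma$ on $X_0$, apply Lemma \ref{criterion} on $Y_-$ to $\sigma\alpha$ and $Q=h(\sF_+^\sigma)$. We have $\delta_l\ge0$, because $\beta^l[W_{n+1}^\sigma]$ is the class of a quotient of $\sF_+^\sigma$. Hence $[Rp_*\sF]$ is good, and $m_j(P)\ge m_j(h(\alpha))$ for all $j$.
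\end{proof}

\subsection{General simple degenerations}
When $Y$ is connected, the chain of ruled components closes up into a cycle. We reduce to the previous case by replacing $Y$ with two ruled varieties.

\begin{prop}\label{general}
Let $X_0$ be a geometric central fiber of a simple degeneration, and let $H$ be sufficiently ample. Put $B_Y=H|_Y(-D_--D_+)$ and $Q(v)=\chi(\sF_Y\otimes B_Y^v)$. Then $P\in\sH$, and
$$\sum J_i\le N(P),\qquad r(h(U_{ij}))\le r(P),\qquad r(Q)\le r(P).$$
\end{prop}

\begin{proof}
On $D$, the line bundles $H$, $H\otimes L=B_Y|_{D_-}$ and $H\otimes L^{-1}=B_Y|_{D_+}$ are very ample. Let $Y'_-$ and $Y'_+$ be copies of $\Delta$. Form $X_0'$ by gluing $\Dout\subset Y'_-$ to $\Din\subset Y'_+$, and call this divisor $D$. Let $D'_\pm\subset Y'_\pm$ be the two remaining sections, and let $\pi:X_0'\to D$ be the projection. Put
$$H'=\pi^*H(D'_-+D'_+).$$

On $Y'_\pm$, the bundle $H'$ is the tautological bundle of $\bP(H\oplus H\otimes L^{\mp1})$, so it is very ample. Also $H'|_{Y'_-}(-D)=\pi^*(H\otimes L)$ is globally generated and is ample on $D$. Thus $(X_0',H')$ satisfies all the hypotheses of Proposition \ref{twosides}. Note that $H'|_D=H|_D$, and that $H'|_{D'_\pm}=B_Y|_{D_\pm}$.

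Define an admissible quotient $\sF'$ on $X'[n]_0$ by taking $\pi^*W_1$ on $Y'_-$, the given $\sF_i$ on $\Delta_i$, and $\pi^*W_{n+1}$ on $Y'_+$. Let $\alpha=[Rp_*\sF']$, and let $P'$ be its Hilbert polynomial for $H'$. By Proposition \ref{twosides}, $\alpha$ is good, and
\begin{equation}\label{aux}
\sum J_i\le\min\bigl(r(P'),c(P')+1\bigr),\qquad r(h(U_{ij}))\le r(P').
\end{equation}

We compare $P$ with $P'$. For $v\ge0$ put
$$w_j(v)=\chi(W_1\otimes H^v\otimes L^j)+\chi(W_{n+1}\otimes H^v\otimes L^{-j}).$$
Filtering $\sF_Y$ by powers of the ideal of $D_-\cup D_+$ gives $\chi(\sF_Y\otimes H^v)=Q(v)+\sum_{j=0}^{v-1}w_j(v)$. The contribution of $Y'_-$ and $Y'_+$ to $P'(v)$ is $\sum_{j=0}^vw_j(v)$. The other terms of \eqref{MV} are the same for $\sF$ and $\sF'$. Hence
\begin{equation}\label{compare}
P(v)=Q(v)+P'(v)-w_v(v).
\end{equation}

Now apply Lemma \ref{criterion} on $X_0'$ to $\alpha$ and $Q$, with polarization $H'$ and with $B=\pi^*H$. The bundle called $L$ there is $\sO(-D'_--D'_+)$. The class $(1-\sO(-D'_--D'_+))\alpha$ is that of the sheaf $W$ which equals $W_1$ on $D'_-$ and $W_{n+1}$ on $D'_+$. Its Hilbert polynomial for $H'$ is $w_v(v)$, so \eqref{compare} says that $R=P$.

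Since $B_Y$ is very ample, $Q\in\sH$. Since $W_1\oplus W_{n+1}$ is a quotient of $\sF_Y$, we have $Q\ge h(W)\ge h(\beta^l[W])$, where $h$ is taken for $H'$. So the lemma applies. It gives $P\in\sH$, $r(Q)\le r(P)$, and $m_j(P)\ge m_j(P')$ for all $j$. Together with \eqref{aux} this proves the proposition, because $N(P)=\min(r(P),c(P)+1)$.
\end{proof}

This proves Theorem \ref{thmA}(2).

\subsection{Coherent systems}
The bound on the length carries over to the stable pairs of \cite[\S4.2]{LW}. These are maps $\sO\to\sF$, where $\sF$ is admissible and pure of dimension one, the cokernel has finite length and misses the $D_k$, and the automorphism group is finite.

\begin{coro}
Let $H$ be sufficiently ample. A stable pair on $X[n]_0$ with Hilbert polynomial $dv+\chi$, $d>0$, has $n\le\chi+\binom{d-1}2$.
\end{coro}

\begin{proof}
Let $\ell$ be the length of the cokernel. The image is an admissible quotient with Hilbert polynomial $P-\ell$. By stability, each $\Delta_i$ on which the image has $J_i=0$ meets the support of the cokernel. So $n\le N(P-\ell)+\ell=N(P)$.
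\end{proof}

\section{Properness of the moduli stacks}

We prove Theorem \ref{thmA}(1). The proof of Theorem \ref{thmB}(1) is the case of the same argument with a single piece and a single end, in the terminology below, using \eqref{rbound} in place of Proposition \ref{general}.

\subsection{Models over a valuation ring}
Let $S=\Spec A$ be a discrete valuation ring over $C$, with uniformizer $u$ and fraction field $K$. We may assume that its closed point maps to $0$. We allow extensions of $A$, and extend the valuation $\val$ to them. After adjoining a root of $u$, any finite set of rational numbers lies in the value group.

Fix an expansion $\cX_K$ over $K$. Its extensions over $S$, which we call \emph{models}, are given by elements $t_1,\ldots,t_{n+1}$ of the maximal ideal. By \eqref{chart} they have the following description.

If $t\ne0$ in $A$, then $\cX_K=X_K$. A model is determined by its finite set of \emph{vertices} $w_i=\val(t_1\cdots t_i)$, $1\le i\le n$, in the interval $(0,\val t)$. Near $D$ it is pulled back from the corresponding toric modification $T'$ of $T=\Spec A[x,y]/(xy-t)$. We regard such a model as a single piece.

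If $t=0$ in $A$, then $\cX_K=X[m]_0\otimes K$, and $m+1$ of the $t_i$ vanish. Cutting a model along the corresponding divisors gives $m+1$ \emph{pieces}, each with two \emph{ends}. Their generic fibers are $Y_K$ and $m$ copies of $\Delta_K$. The first piece is obtained from $Y\times S$ by a modification at each end. This is pulled back from the toric modification $T'$ of $T=\Spec A[x]$ given by a finite set of vertices in $(0,\infty)$. A piece with generic fiber $\Delta_K$ is given by a nonempty finite set of vertices in $\mathbb Q$. Here $\{w\}$ gives $\Delta\times S$, translated by $u^w\in\Gm(K)$, and further vertices modify its two ends. Every choice of these sets gives a unique model.

In all cases, the vertices correspond to the ruled components of the special fiber. The component with vertex $w$, without its two sections, is the special fiber of the open set where $x/u^w$ is invertible. This open set does not depend on the other vertices. Adding vertices gives a \emph{refinement} $\rho:\cX'\to\cX$ of a piece.

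Let $\sF_K$ be an admissible quotient on $\cX_K$. Its \emph{closure} on a piece is the unique $A$-flat quotient extending it. We call the closure admissible if its special fiber is normal to the singular divisors and to the ends. Admissible closures on all the pieces glue to an admissible family on the model. Indeed, their restrictions to a common end are flat and agree over $K$, so they agree.

We write $\sF_w$ for the special fiber of the closure on the open set where $x/u^w$ is invertible. It is defined for every possible vertex $w$, after extending $A$, and its formation commutes with further extension.

\subsection{The completeness}

\begin{lemm}\label{flatten}
After an extension of $A$, there is a model on which the closure of $\sF_K$ is admissible.
\end{lemm}

\begin{proof}
Start from $X\times_CS$, or from the pieces $Y\times S$ and $\Delta\times S$. Cover the singular divisor or the ends of the special fiber by finitely many affine \'etale neighborhoods $U$, with smooth morphisms $\varphi:U\to T$, on which $\sV$ is trivial. It suffices to show, for each $U$, that the closure on $U'=U\times_TT'$ is admissible as soon as the vertices of $T'$ contain a certain finite set.

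Let $\Gm$ act on $T$ and $T'$, with weight one on $x$. The morphism
$$\Gm\times U\longrightarrow T,\qquad(\lambda,z)\longmapsto\lambda\cdot\varphi(z),$$
is equivariant, flat, affine and of finite type. So $\Gm\times U$ embeds equivariantly as a closed subscheme of $\bA^M\times T\subset\bP^M\times T$, for a linear action on $\bA^M$. Over the open orbit $T^\circ=\Spec K[x^{\pm1}]$, the pullback of $\sF_K$ is the family of translates of its fiber at $x=1$. Take the closure of that fiber in $\bP^M_K$, as a quotient of a trivial bundle. It is a $K$-point of a Quot-scheme of $\bP^M_A$.

In Grothendieck's equivariant projective embedding of this Quot-scheme, the orbit map from $T^\circ$ has homogeneous coordinates $c_ix^{j_i}$, with $c_i\in K$. Suppose that the vertices of $T'$ include the finitely many points of the interval at which
$$w\longmapsto\min_i(\val c_i+j_iw)$$
is not linear. On each chart of $T'$, one of these monomials then divides all the others, so the orbit map extends to $T'$.

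We obtain a $T'$-flat quotient on $\bP^M\times T'$. By flatness, it is the closure of its restriction over $T^\circ$. Since $\sF_K$ has no $x$-torsion, its restriction to $\bA^M\times T'$ is therefore the pullback to
$$(\Gm\times U)\times_TT'\cong\Gm\times U'$$
of the closure of $\sF_K$ on $U'$. The nodes and the end of the special fiber of $T'$ are fixed points, and their preimages are the products of $\Gm$ with the divisors $D_k$ of $U'$. So flatness over $T'$ gives normality to these divisors.
\end{proof}

\begin{lemm}\label{refine}
Let $\rho:\cX'\to\cX$ be a refinement of a piece.
\begin{enumerate}
\item If the closure on $\cX$ is admissible, then $\sF_w$ is $\Gm$-invariant for every $w$ that is not a vertex of $\cX$.
\item Suppose that $\cX'$ has one more vertex than $\cX$, that the closure on $\cX'$ is admissible, and that $J=0$ on the new component. Then the closure on $\cX$ is admissible.
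\end{enumerate}
\end{lemm}

\begin{proof}
Near the divisors $D_k$, the morphism $\rho$ is the base change of a toric modification of a chart. An admissible closure is flat over that chart along $D_k$, so its pullback is $A$-flat. The pullback is therefore the closure on $\cX'$. On each new component it is pulled back from $D$, which proves (1).

For (2), let $\sF'$ be the closure on $\cX'$, and let the subscript $0$ denote special fibers. On the new component, $\sF'_0$ is a pullback from $D$. So its restrictions to the other components glue to an admissible quotient $\sG$ on $\cX_0$, and $\sF'_0=\rho_0^*\sG$.

Let $\sK'$ and $\sK_0$ be the kernels of the quotients $\sF'$ and $\sG$. Both $\sG$ and $\sK_0$ are flat over the chart along the relevant $D_k$. Hence $\sK'/u\sK'=\rho_0^*\sK_0$. Since $\rho_0$ is the base change of the contraction of a $\bP^1$, we also have $R\rho_{0*}\rho_0^*\sK_0=\sK_0$. By Nakayama's lemma $R^1\rho_*\sK'=0$, and so $\rho_*\sK'/u\rho_*\sK'=\sK_0$. Thus $p^*\sV/\rho_*\sK'$ is $A$-flat, with special fiber $\sG$.
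\end{proof}

Now let $\sF_K$ be stable. Take a model as in Lemma \ref{flatten}, and remove vertices with $J=0$ by Lemma \ref{refine}(2) for as long as possible. The only such vertex that could remain is the single vertex of a piece $\Delta\times S$.

On such a piece, the polynomial $\chi(\sF(-\Din)\otimes p^*H^v)=h(E)$ is the same on both fibers, by flatness. By Lemma \ref{ruled} it vanishes if and only if $J=0$. Since $J>0$ on the generic fiber, $J>0$ on the special fiber too. So the special fiber of the glued family is stable. This is the existence part of the valuative criterion.

\subsection{The separatedness}\label{separated}
Suppose that $\sF_K$ extends to a stable family on some model. If $w$ is a vertex, then $J>0$ on its component, so $\sF_w$ is not invariant. If $w$ is not a vertex, then $\sF_w$ is invariant by Lemma \ref{refine}(1). Thus \emph{the vertices of a stable model are exactly the $w$ for which $\sF_w$ is not invariant}.

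Consequently, an isomorphism between the generic fibers of two stable families identifies their vertices. It therefore extends to the models, and then to the quotients, by the uniqueness of closures. Hence $\fQ^P$ is separated.

\subsection{The boundedness}
We may assume that $H$ is sufficiently ample and that $\sV|_{X_0}$ is globally generated. Over $C-0$ the stack is a projective scheme, so we only need to show that its central fiber is quasi-compact.

Only finitely many elements of $\sH$ have bounded degree and bounded Gotzmann number. By Proposition \ref{general}, the integers $n$ and $J_i$ are bounded, and the quotients $\sF_Y$ and $U_{ij}$ have finitely many Hilbert polynomials for $B_Y$ and $H|_D$. So they lie in bounded families. This includes $W_i=U_{iJ_i}$.

The line bundle $p^*H(\Din)$ is ample on $\Delta$, and by Lemma \ref{ruled}
$$\chi\bigl(\sF_i\otimes p^*H^v(v\Din)\bigr)=\sum_{j<J_i}\chi\bigl(([U_{ij}]-[W_i])\otimes L^j\otimes H^v\bigr)+\sum_{j=0}^v\chi(W_i\otimes L^j\otimes H^v).$$
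Hence the $\sF_i$ have finitely many Hilbert polynomials as well. The tuples $(\sF_Y,\sF_1,\ldots,\sF_n)$ with these polynomials that are normal to the $D_k$ and agree there form a scheme of finite type. Its stable locus covers the central fiber, by \eqref{MV}.

So $\fQ^P$ is of finite type. By the valuative criterion it is proper. Its inertia is proper and quasi-finite, hence finite, and its stabilizers are diagonalizable. It is therefore tame \cite[Theorem 3.2]{AOV}. This proves Theorem \ref{thmA}(1).

\begin{proof}[Proof of Corollary \ref{corC}]
The group $\mu_a$ is \'etale when $a$ is invertible, and every $a_i$ is at most $N$. This gives (1).

By \cite[Theorem 3.1]{BV}, a $K$-point of a proper tame stack extends to a representable morphism from the root stack $[\Spec A[u^{1/e}]/\mu_e]$, for some $e$. Representability embeds $\mu_e$ in $\prod\mu_{a_i}$. So $e$ divides $\lcm(a_1,\ldots,a_n)$, which is at most $g(N)$. This gives (2). Sharpness is shown in \S\ref{exdeg}.
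\end{proof}

\section{Optimality of the bounds}

\subsection{Relative pairs}\label{expair}
We prove Theorem \ref{thmB}(3). We may assume that $P\ne0$. Let $b=\deg P$. For $0\le j\le b$, let $f_j\in\kk[x_0,x_1]$ be a nonzero form of degree $m_j=m_j(P)$. Define ideals $I_j$ of $R_j=\kk[x_0,\ldots,x_{j+1}]$ by
$$I_0=(f_0),\qquad I_j=f_j\cdot(x_{j+1},I_{j-1}).$$
Ideals of this shape occur in the study of the lexicographic component in \cite{RS}. There are exact sequences
$$0\longrightarrow(R_{j-1}/I_{j-1})(-m_j)\longrightarrow R_j/I_j\longrightarrow R_j/(f_j)\longrightarrow0.$$
They show that $I_b$ defines a subscheme $Z\subset\bP^{b+1}\subset\bP^M$ with Hilbert polynomial $P$, whatever the $f_j$. They also show that $Z$ is normal to $D=(x_0=0)$ if $x_0$ divides no $f_j$.

Work over $A=\kk[[u]]$. With the $b_i$ as in \eqref{gotz}, take
$$f_j=\prod_{i:\,b_i=j}(x_0-u^ix_1).$$
Fix $1\le i\le r(P)$. Substitute $x_0=u^i\xi$, and divide each $f_j$ by the largest possible power of $u$. The resulting family is flat over $A$, since its two fibers have the same Hilbert function.

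On the open set $\xi x_1\ne0$ of its special fiber, each $f_j$ is a unit except $f_{b_i}$, which is a unit times $\xi-x_1$. So the subscheme there is
$$\xi=x_1,\qquad x_{b_i+2}=\cdots=x_M=0,$$
which is not invariant under scaling $\xi$. By \S\ref{separated}, each of $1,\ldots,r(P)$ is a vertex of the stable limit of $Z_K$. That limit therefore has $n=r(P)$.

\subsection{Degenerations}\label{exdeg}
We prove Theorem \ref{thmA}(3). Let $\mathcal C=(xy=tz^2)\subset\bP^2_C$. Take $X=\bP^M\times\mathcal C$ with $M>\deg P$, and $H=\sO(1)\boxtimes\sO_{\mathcal C}(2)$. Both components of $Y$, and also $\Delta$, are isomorphic to $\bP^M\times\bP^1$. The bundle $B_Y$ is $\sO(1,1)$ on each component, so $H$ is sufficiently ample.

Place one reduced point on each of $c(P)$ ruled components, away from the sections. If $\deg P>0$, choose $Z'\subset\bP^M$ with Hilbert polynomial $P-c(P)$ as in \S\ref{expair}, and place $Z'\times\{1\}$ on one more component. The result is a stable subscheme with Hilbert polynomial $P$ and $n=N(P)$.

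Now let $P=N$ be constant, and let $a_1+\cdots+a_n=N$. Placing $\{\mathrm{pt}\}\times\mu_{a_i}$ on $\Delta_i$ gives the automorphism group $\prod\mu_{a_i}$. So the stack is not Deligne--Mumford in any residue characteristic between $2$ and $N$.

Next take $A$ with $\val u=1$ and $\val t$ large. Choose integers $k_i$ prime to $a_i$ such that the numbers $k_i/a_i$ are distinct and lie in $(0,\val t)$. The union of the subschemes $\{\mathrm{pt}\}\times(x^{a_i}=u^{k_i})$ of $X_K$ has stable vertices $k_i/a_i$. So its limit requires a ramification index divisible by $\lcm(a_1,\ldots,a_n)$, and this can equal $g(N)$. The same subschemes work for pairs. This proves the sharpness in Corollary \ref{corC}.

\begin{rema}\label{addpoint}
The dependence on the constant term of $P$ is also correct for every fixed degeneration with $D\ne\emptyset$. Take a stable quotient whose support has dimension at most $\dim D$. Then $\ker(\sV|_D\to W_{n+1})\ne0$. Insert a new last component carrying $p^*W_{n+1}$, and enlarge this quotient by a skyscraper quotient of its kernel, away from the sections. This increases both $n$ and $P$ by one. So the difference between $N(P+k)$ and the largest length occurring for $P+k$ does not increase with $k$, and is eventually constant. The same applies to pairs.
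\end{rema}

\subsection{The hypothesis on the polarization}
Conics have $N(2v+1)=1$ and $r(2v+1)=2$. The next result shows that very ampleness alone gives no bound, in either theorem.

\begin{prop}\label{counter}
For every $n\ge1$, there is a simple degeneration of threefolds, with $H$ very ample on $X_0$, that has a stable subscheme of $X[n]_0$ with Hilbert polynomial $2v+1$. The same holds for $Y=\bP^3$ and $H=\sO(1)$, relative to a suitable smooth surface.
\end{prop}

\begin{proof}
We work over $\mathbb C$. For the pair, let $D\subset\bP^3$ be a smooth surface of degree $n$ containing a line $\ell$, so that $L|_\ell=\sO(-n)$. A nonzero section of $\sO_\ell(2n)$ defines a double cover of $\ell$ in $\Delta_1-\Din$. It is a stable subscheme of $Y[1]_0$ with Hilbert polynomial $2v+2-n$. Now apply the construction of Remark \ref{addpoint} $n-1$ times.

For the degeneration, put $e=n+1$. Start with $X=\bP^2\times\mathcal C$ over $C=\Spec\mathbb C[t]_{(t)}$, and let $s_1,s_2$ be affine coordinates on $\bP^2$. Let $Z_\pm\subset Y_\pm$ be the smooth rational curves
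$$Z_-=(s_2=0,\ x=s_1^e),\qquad Z_+=(s_1=0,\ y=s_2^e).$$
For $1\le i\le e$, let $W_i\subset D$ be the subscheme of length $e$ with ideal $(s_1^{e+1-i},s_1s_2,s_2^i)$. Then $Z_-\cap D=W_1$ and $Z_+\cap D=W_e$.

For $1\le i\le n$, define $Z_i\subset\Delta_i=\bP^2\times\bP^1$ by the ideal
$$(s_1^{e+1-i},\ s_1s_2,\ s_2^{i+1},\ \lambda s_1^{e-i}-\mu s_2^i),\qquad[\lambda:\mu]\in\bP^1.$$
It is flat over $\bP^1$, it is not $\Gm$-invariant, and it joins $W_i$ to $W_{i+1}$. The direct image of $\sO_{Z_i}$ on $\bP^1$ is the quotient of $\sO^{e+1}$ by a subbundle $\sO(-1)$, so $\chi(\sO_{Z_i})=e+1$. The $Z_\pm$ and $Z_i$ glue to a stable subscheme. For a polarization of degree one on $Z_-$ and on $Z_+$, its Hilbert polynomial is
$$2(v+1)+(e-1)(e+1)-e^2=2v+1.$$

We produce such a polarization by blowing up away from $D$. Let $\bar Z=Z_-\cup Z_+\subset X_0$; it is a curve with one node. Let $H_0$ be relatively very ample on $X$. Choose $k$ so that $\sI_{\bar Z}\otimes H_0^{k-1}$ is globally generated on $X_0$ and $H^1(X_0,\sI_{\bar Z}\otimes H_0^k)=0$. Choose a finite set $\Lambda\subset\bar Z-D$ such that $H_0^k|_{\bar Z}(-\Lambda)$ has degree one on each branch. Blow up $X$ along disjoint sections through the points of $\Lambda$, with exceptional divisor $\mathcal E$, and put $H=H_0^k(-\mathcal E)$. The result is a simple degeneration, and the stable subscheme lifts to it.

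It remains to check that $H$ separates every subscheme $\zeta$ of length two of the new central fiber. The sections of $H$ restrict onto the complete, very ample system on the proper transform $\bar Z'$ of $\bar Z$. The sections coming from $\sI_{\bar Z}\otimes H_0^k$ generate $\sI_{\bar Z'}\otimes H$. This settles the case where $\zeta$ meets $\bar Z'$. If $\zeta$ lies in an exceptional $\bP^2$, then the sections of $H$ restrict onto the complete system $|\sO(1)|$ there. In the remaining case, $\zeta$ misses $\bar Z'$ and embeds in $X_0$. We then multiply the sections of $H_0$ by a section of $\sI_{\bar Z}\otimes H_0^{k-1}$ that, as a section of $H_0^{k-1}(-\mathcal E)$, vanishes at no point of $\zeta$.
\end{proof}

\begin{thebibliography}{ACFW}
\bibitem[ACFW]{ACFW} D. Abramovich, C. Cadman, B. Fantechi and J. Wise, \emph{Expanded degenerations and pairs}, Comm. Algebra 41 (2013); arXiv:1110.2976.
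\bibitem[AOV]{AOV} D. Abramovich, M. Olsson and A. Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier 58 (2008).
\bibitem[BV]{BV} G. Bresciani and A. Vistoli, \emph{An arithmetic valuative criterion for proper maps of tame algebraic stacks}, arXiv:2210.03406.
\bibitem[Del]{Del} R. Dellaca, \emph{Gotzmann regularity for globally generated coherent sheaves}, arXiv:1410.8612.
\bibitem[Got]{Got} G. Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. 158 (1978).
\bibitem[GHH]{GHH} M. G. Gulbrandsen, L. H. Halle and K. Hulek, \emph{A GIT construction of degenerations of Hilbert schemes of points}, arXiv:1604.00215.
\bibitem[Hu]{Hu} X. Hu, \emph{An inclusion-exclusion principle for tautological sheaves on Hilbert schemes of points}, arXiv:2101.05179.
\bibitem[KH]{KH} P. Kennedy-Hunt, \emph{The logarithmic Quot space: foundations and tropicalisation}, arXiv:2308.14470.
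\bibitem[KR]{KR} P. Kennedy-Hunt and D. Ranganathan, \emph{Logarithmic Quot spaces, boundedness, and K-tropicalizations}, arXiv:2508.08175.
\bibitem[Li]{Li} J. Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. 57 (2001).
\bibitem[LW]{LW} J. Li and B. Wu, \emph{Good degeneration of Quot-schemes and coherent systems}, Comm. Anal. Geom. 23 (2015); arXiv:1110.0390.
\bibitem[Mac]{Mac} F. S. Macaulay, \emph{Some properties of enumeration in the theory of modular systems}, Proc. London Math. Soc. 26 (1927).
\bibitem[MR]{MR} D. Maulik and D. Ranganathan, \emph{Logarithmic Donaldson--Thomas theory}, arXiv:2006.06603.
\bibitem[OS]{OS} M. Olsson and J. Starr, \emph{Quot functors for Deligne--Mumford stacks}, Comm. Algebra 31 (2003).
\bibitem[RS]{RS} A. Reeves and M. Stillman, \emph{Smoothness of the lexicographic point}, J. Algebraic Geom. 6 (1997).
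\bibitem[Tev]{Tev} J. Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. 129 (2007).
\bibitem[Wu]{Wu} B. Wu, \emph{The moduli stack of stable relative ideal sheaves}, arXiv:math/0701074.
\end{thebibliography}

\end{document}
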